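\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{geometry}
\title{On curves in non-klt schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove a sharp adjunction inequality for the arithmetic genus of
possibly non-reduced curves in the non-klt scheme of a linear system
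with one-dimensional base locus. It gives a theorem of Reider type in
every dimension. In particular, we obtain a criterion for the generation
of jets by adjoint bundles in which curves enter through their degrees
and not through their multiplicities. The proof uses Frobenius
thickenings and Gorenstein duality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We begin with a familiar case. Let $X$ be a smooth projective variety of
dimension $n$ and let $B$ be a curve which is the complete intersection
of $n-1$ members of a linear system $|H|$. Then
$$
2p_a(B)-2=(K_X+(n-1)H)\cdot B
$$
holds, however singular or non-reduced $B$ is. For this reason, the
positivity which an adjoint bundle needs in order to embed $B$ does not
depend on the singularities of $B$.

The X-method produces non-klt schemes rather than complete
intersections. The theory of quasi-log schemes (see \cite{ambro} and
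\cite{fujino}) allows us to lift sections from such schemes, but it does
not produce sections on their non-lc part. For example, freeness on the
non-qlc locus is an assumption in \cite[Theorem 1.1]{fujino}. When we try
to separate tangent vectors or higher jets, we have to work on this part.
Subadjunction in the usual sense is not enough there, because it
does not control the arithmetic genus (see Example \ref{ex6.3}).

Our main result treats this problem for linear systems whose base locus
has dimension at most one.

\begin{thm}[Theorem of Reider type]\label{thm1.1}
Let $X$ be a normal projective variety of dimension $n\geq 2$ and let
$\Delta$ be an effective $\mathbb Q$-divisor such that $K_X+\Delta$ is
$\mathbb Q$-Cartier. Let $H$ be a nef Cartier divisor on $X$, let
$\mathfrak b$ be the base ideal of a linear subsystem of $|H|$, and let
$W$ be the subscheme defined by $\mathfrak b$. Let $\lambda$ be a
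positive rational number and let $M$ be a Cartier divisor on $X$. Assume that
\begin{itemize}
\item[(a)] $\dim W\leq 1$,
\item[(b)] $X$ is smooth and $(X,\Delta)$ is kawamata log terminal along
$W$, and no curve in $W$ is contained in $\Supp \Delta$, and
\item[(c)] $A:=M-(K_X+\Delta+\lambda H)$ is nef and big.
\end{itemize}
Let $Z$ be a finite subscheme supported on $W$ with
$\mathcal J(X,\Delta;\mathfrak b^\lambda)\subset \mathcal I_Z$. If
$$
H^0(X,\mathcal O_X(M))\to H^0(Z,\mathcal O_Z(M))
$$
is not surjective, then there exists a Cohen--Macaulay curve $B$
supported on $W$ such that $B\cap Z\neq\emptyset$ and
$$
A\cdot B\leq \length (B\cap Z).
$$
In particular, the map is surjective if $A\cdot C>\length Z$ for every
irreducible curve $C\subset W$ which meets $Z$.
\end{thm}

The inequality is optimal in every dimension and for every value of
$\length Z$ (see Example \ref{ex6.1}). The main ingredient is the
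following.

\begin{thm}[Adjunction for curves in non-klt schemes]\label{thm1.2}
Let $X$ be a smooth projective variety of dimension $n\geq 2$, let $H$ be
a nef Cartier divisor on $X$, and let $\mathfrak b$ be the base ideal of a
linear subsystem of $|H|$ whose base locus has dimension at most one.
Let $B\subset X$ be a generically Gorenstein Cohen--Macaulay curve with
$\mathcal J(X;\mathfrak b^\lambda)\subset \mathcal I_B$ for some positive
rational number $\lambda$. Then
$$
2p_a(B)-2\leq (K_X+\lambda H)\cdot B.
$$
\end{thm}

To state an application, let $L$ be an ample Cartier divisor on a smooth
projective variety $X$ of dimension $n\geq 2$ and let $x\in X$. We put
$$
\sigma(L,x):=\sup\left\{\frac ba \ \middle|\
\begin{array}{l}
a,b\in\mathbb Z_{>0}\text{ and the base locus of}\\
H^0(X,\mathfrak m_x^b\otimes\mathcal O_X(aL))\text{ has dimension}\leq 1
\end{array}\right\}
$$
and
$$
d(L,x):=\min\{L\cdot C\mid C\text{ is an irreducible curve through }x\}\geq 1.
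$$
If we require a finite base locus in the first definition, then we obtain the
Seshadri constant $\varepsilon(L,x)=\inf_C L\cdot C/\mult_xC$. Thus
$\sigma(L,x)\geq\varepsilon(L,x)$. The number $\sigma(L,x)$ is a global
variant of one of the successive minima of Ambro and Ito
\cite{ambro-ito}.

\begin{cor}[Generation of jets]\label{cor1.3}
Let $X$, $L$, and $x$ be as above and let $m$ be an integer.
\begin{itemize}
\item[(i)] $\mathcal O_X(K_X+mL)$ generates $k$-jets at $x$ if
$$
m>\frac{n+k}{\sigma(L,x)}+\frac{1}{d(L,x)}\binom{n+k}{n}.
$$
\item[(ii)] $\mathcal O_X(K_X+mL)$ generates $1$-jets at $x$ if
$$
m>\frac{n+1}{\sigma(L,x)}+\frac{2}{d(L,x)}.
$$
\item[(iii)] If $\sigma(L,y)\geq\sigma>0$ for every $y\in X$, then
$K_X+mL$ is very ample for $m>2n/\sigma+2$.
\end{itemize}
\end{cor}

Demailly's criterion gives $k$-jets for $m>(n+k)/\varepsilon(L,x)$ (see
\cite{demailly} and \cite[Section 5.1]{lazarsfeld}). By Miranda's
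examples, curves of high multiplicity can make this bound arbitrarily
large. Corollary \ref{cor1.3} gives uniform bounds in the following
situation, which includes those examples and their products with
projective spaces.

\begin{cor}\label{cor1.4}
Let $g\colon X\to S$ be a morphism from a smooth projective variety of
dimension $n\geq 2$ to a smooth projective surface. Let $L_S$ be an ample
Cartier divisor on $S$ and let $P$ be a free Cartier divisor on $X$ such
that $L=g^*L_S+P$ is ample. Then $K_X+mL$ generates $1$-jets at every
point for $m\geq n+4$, is very ample for $m\geq 2n+3$, and generates
$k$-jets at every point for $m>n+k+\binom{n+k}{n}$.
\end{cor}

Let us discuss earlier work. Fujita conjectured that $K_X+mL$ is free for
$m\geq n+1$ and very ample for $m\geq n+2$. A linear bound for freeness
is given in \cite{han}, and a proof of the freeness conjecture is given in
the preprint \cite{openai}. We use neither of them. Very ampleness is
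known for surfaces by Reider \cite{reider} and for some special classes
of varieties (see the introduction of \cite{dao}). For threefolds,
\cite{bbmt} derives a theorem of Reider type from a conjectural
inequality for the third Chern character. Theorem \ref{thm1.2} is an
unconditional inequality of a similar kind for a special class of
sheaves, since it can be written as
$\deg\ch_n(\mathcal O_B)\geq-\frac{\lambda}{2}H\cdot B$.

The duality argument in Section \ref{sec5} is that of the curve embedding
theorem of Catanese, Franciosi, Hulek, and Reid \cite{cfhr}. Lemma
\ref{lem3.1} is the standard inclusion of test ideals in multiplier
ideals (see \cite{hara-yoshida}). Frobenius powers of ideals were used
for the study of adjoint bundles by Musta\c{t}\u{a} and Schwede
\cite{mustata-schwede}.

The idea of the proof of Theorem \ref{thm1.2} is as follows. We reduce
modulo $p$ and pull $B$ back by the $q$-th power Frobenius morphism. The
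Euler characteristic of the resulting curve has leading term
$q^n(\chi(\mathcal O_B)+\frac12K_X\cdot B)$. On the other hand, its
$\mathfrak b$-adic filtration has at most $\lceil\lambda q\rceil$ steps, and
the $j$-th graded piece twisted by $jH$ is a globally generated sheaf on
the fixed scheme $W$. Gorenstein duality shows that the average value of
$j$ is at most $\lambda q/2$. We compare these two descriptions and let
$q$ tend to infinity.

\begin{rem}\label{rem1.5}
Our results fall short of Fujita's very ampleness conjecture. Even for
threefolds, they do not give a bound which depends only on the dimension,
because we have no such lower bound for $\sigma(L,x)$. Assumption (a) is
automatic for nonempty linear systems on surfaces. On threefolds it
means that the linear system has no fixed component. The corresponding
assumption cannot be dropped from Theorem \ref{thm1.2} (see Example
\ref{ex6.3}).
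\end{rem}

In Section \ref{sec2}, we fix the notation. Section \ref{sec3} contains
two lemmas in positive characteristic. We prove Theorem \ref{thm1.2} in
Section \ref{sec4}, and Theorem \ref{thm1.1} and its corollaries in
Section \ref{sec5}. In Section \ref{sec6}, we comment on the assumptions
by means of examples.

Except in Section \ref{sec3} and in the part of Section \ref{sec4}
which follows the reduction modulo $p$, the base field is $\mathbb C$.

\section{Preliminaries}\label{sec2}

\begin{defn}[Curves]\label{def2.1}
A {\em Cohen--Macaulay curve} is a nonempty projective scheme $B$ of pure
dimension one without embedded points. It may be reducible, disconnected,
or non-reduced. We put $p_a(B)=1-\chi(\mathcal O_B)$. We say that $B$ is
{\em generically Gorenstein} if its local ring at every generic point is
Gorenstein.
\end{defn}

Let $\mathcal G$ be a coherent sheaf on a projective scheme with
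$\dim\Supp\mathcal G\leq1$. Its $1$-cycle is
$[\mathcal G]=\sum_C\length_C(\mathcal G)\,C$, where $C$ runs over the
irreducible curves and $\length_C$ is the length at the generic point of
$C$. For every Cartier divisor $D$, we have
\begin{equation}\label{eq2.1}
\chi(\mathcal G\otimes\mathcal O(D))=\chi(\mathcal G)+D\cdot[\mathcal G].
\end{equation}
We write $D\cdot B$ for $D\cdot[\mathcal O_B]$.

We use the following standard facts on duality. A projective scheme $Y$
of dimension one has a dualizing sheaf $\omega_Y$ such that
$$
\Hom(\mathcal G,\omega_Y)\simeq H^1(Y,\mathcal G)^*
$$
functorially in the coherent sheaf $\mathcal G$. In particular,
$\omega_Y$ has no nonzero subsheaf with finite support. If $B\subset Y$
is a Cohen--Macaulay curve, then
$\omega_B=\mathcal{H}om(\mathcal O_B,\omega_Y)$ and
$\chi(\omega_B)=-\chi(\mathcal O_B)$. At a generic point $\eta$ of $B$,
the stalk $\omega_{B,\eta}$ is the injective hull of the residue field
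over $\mathcal O_{B,\eta}$, and it has the same length as
$\mathcal O_{B,\eta}$.

If $R$ is an Artinian Gorenstein local ring and $\mathfrak a$ is an ideal
of $R$, then $\length\mathfrak a+\length(0:\mathfrak a)=\length R$.
Therefore, for ideals $\mathfrak a$ and $\mathfrak a'$ of $R$,
\begin{equation}\label{eq2.2}
\mathfrak a\mathfrak a'=0\quad\Longrightarrow\quad
\length\mathfrak a+\length\mathfrak a'\leq\length R.
\end{equation}

\begin{defn}[Multiplier ideals]\label{def2.2}
Let $X$ be a normal variety, let $\Delta$ be an effective
$\mathbb Q$-divisor such that $K_X+\Delta$ is $\mathbb Q$-Cartier, and
let $\mathfrak b$ be a nonzero coherent ideal sheaf. Take a log
resolution $\mu\colon X'\to X$ of $(X,\Delta)$ and $\mathfrak b$ with
$\mathfrak b\mathcal O_{X'}=\mathcal O_{X'}(-E)$. We put
$$
\mathcal J(X,\Delta;\mathfrak b^\lambda)
=\mu_*\mathcal O_{X'}\left(K_{X'}-\lfloor\mu^*(K_X+\Delta)+\lambda E\rfloor\right).
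$$
We omit $\Delta$ when it is zero.
\end{defn}

The next lemma is a form of the Nadel vanishing theorem (see
\cite[Section 9.4]{lazarsfeld}).

\begin{lem}\label{lem2.3}
In the situation of Theorem \ref{thm1.1}, we have
$$H^1(X,\mathcal J(X,\Delta;\mathfrak b^\lambda)\otimes\mathcal O_X(M))=0.$$
\end{lem}

\begin{proof}
We put $\Theta=\mu^*(K_X+\Delta)+\lambda E$. Then
$$
\mu^*M+K_{X'}-\lfloor\Theta\rfloor
=K_{X'}+\{\Theta\}+\mu^*A+\lambda(\mu^*H-E).
$$
Since $\mu^*H-E$ is free, $\mu^*A+\lambda(\mu^*H-E)$ is nef and big. The
assertion follows from the absolute and relative Kawamata--Viehweg
vanishing theorems and the Leray spectral sequence.
\end{proof}

Suppose that $X$ is smooth of dimension $n$ and that
$\mathfrak b\subset\mathfrak m_x^b$. By looking at the exceptional
divisor of the blow-up at $x$, we obtain
\begin{equation}\label{eq2.3}
\lambda b\geq n+k\quad\Longrightarrow\quad
\mathcal J(X;\mathfrak b^\lambda)\subset\mathfrak m_x^{k+1}.
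\end{equation}

\section{Frobenius thickenings}\label{sec3}

In this section, $X$ is a smooth projective variety of dimension $n$ over
an algebraically closed field of characteristic $p>0$. Let $q$ be a power
of $p$ and let $F\colon X\to X$ be the absolute $q$-th power Frobenius
morphism, which is finite and flat. For an ideal sheaf $\mathcal I$, let
$\mathcal I^{[q]}$ be the ideal generated by the $q$-th powers of its
local sections. For a closed subscheme $B$, let $B^{[q]}$ be the
subscheme defined by $\mathcal I_B^{[q]}$. Thus
$\mathcal O_{B^{[q]}}=F^*\mathcal O_B$.

\begin{lem}\label{lem3.1}
Let $\mu\colon X'\to X$ be a projective birational morphism from a smooth
variety and let $\mathfrak b$ be an ideal sheaf with
$\mathfrak b\mathcal O_{X'}=\mathcal O_{X'}(-E)$. For $\lambda>0$, we put
$\mathcal J=\mu_*\mathcal O_{X'}(K_{X'/X}-\lfloor\lambda E\rfloor)$. Then
$\mathfrak b^e\subset\mathcal J^{[q]}$ for every integer $e\geq\lambda q$.
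\end{lem}

\begin{proof}
We work on an affine open subset on which $\omega_X$ has a generator
$\theta$ and $F_*\mathcal O_X$ has a basis $u_1,\ldots,u_N$. Let
$h\in\mathfrak b^e$ and write $h=\sum h_i^qu_i$. It is enough to show
that $h_i\in\mathcal J$ for every $i$.

By duality for $F$, the trace map $\Tr\colon F_*\omega_X\to\omega_X$
generates $\mathcal Hom(F_*\omega_X,\omega_X)$ as an
$F_*\mathcal O_X$-module. Hence there are regular functions $w_i$ with
$h_i\theta=\Tr(w_ih\theta)$. The form $\mu^*(w_ih\theta)$ is a section of
$$
\omega_{X'}(-eE)\subset\omega_{X'}(-q\lfloor\lambda E\rfloor).
$$
Its trace on $X'$ is therefore a section of
$\omega_{X'}(-\lfloor\lambda E\rfloor)$. The trace maps of $X$ and $X'$
agree over the open subset on which $\mu$ is an isomorphism, so this
trace is $\mu^*(h_i\theta)$. Thus $h_i\in\mathcal J$.
\end{proof}

\begin{lem}\label{lem3.2}
Let $B\subset X$ be a generically Gorenstein Cohen--Macaulay curve. Then
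$B^{[q]}$ is generically Gorenstein,
$[\mathcal O_{B^{[q]}}]=q^{n-1}[\mathcal O_B]$, and
$$
\chi(\mathcal O_{B^{[q]}})
=q^n\left(\chi(\mathcal O_B)+\frac12K_X\cdot B\right)
-\frac{q^{n-1}}{2}K_X\cdot B.
$$
\end{lem}

\begin{proof}
Let $(R,\mathfrak m)$ be the local ring of $X$ at a generic point of $B$
and let $I\subset R$ be the ideal of $B$. The ring $R$ is regular of
dimension $n-1$. The Frobenius map induces a flat local homomorphism
$R/I\to R/I^{[q]}$. Its closed fiber $R/\mathfrak m^{[q]}$ is a complete
intersection of length $q^{n-1}$. This gives the first two assertions.

We have $F^*\mathcal L\simeq\mathcal L^{\otimes q}$ for every line bundle
$\mathcal L$. By the splitting principle and the flatness of $F$, we obtain
$\ch_i(F^*\mathcal O_B)=q^i\ch_i(\mathcal O_B)$ for every $i$. We note
that $\ch_i(\mathcal O_B)=0$ for $i<n-1$ and that
$\ch_{n-1}(\mathcal O_B)=[\mathcal O_B]$. The Hirzebruch--Riemann--Roch
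formula gives
$$
\chi(\mathcal O_{B^{[q]}})
=q^n\deg\ch_n(\mathcal O_B)-\frac{q^{n-1}}{2}K_X\cdot B.
$$
The case $q=1$ shows that
$\deg\ch_n(\mathcal O_B)=\chi(\mathcal O_B)+\frac12K_X\cdot B$.
\end{proof}

\section{Proof of Theorem \ref{thm1.2}}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Let $W$ be the subscheme defined by $\mathfrak b$. We have to prove
\begin{equation}\label{eq4.1}
\chi(\mathcal O_B)+\frac12K_X\cdot B\geq-\frac{\lambda}{2}H\cdot B.
\end{equation}
\setcounter{step}{0}
\begin{step}\label{step4.1}
In this step, we pass to positive characteristic.

Take a log resolution $\mu\colon X'\to X$ with
$\mathfrak b\mathcal O_{X'}=\mathcal O_{X'}(-E)$. We spread out $X$, $H$,
the sections generating $\mathfrak b\otimes\mathcal O_X(H)$, the
morphism $\mu$, the components of $E$, the curve $B$, and its reduced
irreducible components over a finitely generated $\mathbb Z$-subalgebra
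$T$ of $\mathbb C$. We use generic flatness, generic base change for
$\mu_*$, and the constructibility of the properties involved. After
shrinking $\Spec T$, every geometric fiber over a closed point has the
following properties, where we keep the same notation.
\begin{itemize}
\item $X$ and $X'$ are smooth projective varieties, $\mu$ is birational,
and $\mathfrak b\mathcal O_{X'}=\mathcal O_{X'}(-E)$.
\item $\mathfrak b\otimes\mathcal O_X(H)$ is globally generated and
$\dim W\leq1$.
\item $B$ is a generically Gorenstein Cohen--Macaulay curve with
$$\mu_*\mathcal O_{X'}(K_{X'/X}-\lfloor\lambda E\rfloor)\subset\mathcal I_B.$$
\item $H\cdot C\geq0$ for every irreducible component $C$ of $B$.
\item $\chi(\mathcal O_B)$, $K_X\cdot B$, and $H\cdot B$ are the same as
over $\mathbb C$.
\end{itemize}
We fix one such fiber, of characteristic $p$, and prove \eqref{eq4.1}
there. By Serre's vanishing theorem, we can also fix a Cartier divisor
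$D$ on $X$ with $H^1(W,\mathcal O_W(D))=0$.
\end{step}

\begin{step}\label{step4.2}
Let $q$ be a power of $p$. We put $e=\lceil\lambda q\rceil$,
$\mathcal A=\mathcal O_{B^{[q]}}$, and
$$
\mathcal F^j=\mathfrak b^j\mathcal A,\qquad
\mathcal G_j=\mathcal F^j/\mathcal F^{j+1}
$$
for $j\geq0$. By Lemma \ref{lem3.1}, we have $\mathcal F^e=0$.

The sheaf $\mathcal G_j\otimes\mathcal O_X(jH)$ is annihilated by
$\mathfrak b$ and is a quotient of the globally generated sheaf
$\mathfrak b^j\otimes\mathcal O_X(jH)$. Hence
$\mathcal G_j\otimes\mathcal O_X(jH+D)$ is a quotient of a finite direct
sum of copies of $\mathcal O_W(D)$. Since $\dim W\leq1$, the functor
$H^1(W,-)$ is right exact. Therefore,
$$
H^1(W,\mathcal G_j\otimes\mathcal O_X(jH+D))=0.
$$
By \eqref{eq2.1}, we obtain
$\chi(\mathcal G_j)\geq-(jH+D)\cdot[\mathcal G_j]$. We sum over $j$ and
use Lemma \ref{lem3.2}:
\begin{equation}\label{eq4.2}
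\chi(\mathcal A)\geq
-\sum_C(H\cdot C)\sum_{j=0}^{e-1}j\length_C(\mathcal G_j)
-q^{n-1}D\cdot B,
\end{equation}
where $C$ runs over the irreducible components of $B$.
\end{step}

\begin{step}\label{step4.3}
By Lemma \ref{lem3.2}, the stalk of $\mathcal A$ at the generic point of
$C$ is an Artinian Gorenstein local ring. Since
$\mathcal F^j\mathcal F^{e-j}=0$, \eqref{eq2.2} gives
$$
\length_C(\mathcal F^j)+\length_C(\mathcal F^{e-j})\leq\length_C(\mathcal A)
$$
for $1\leq j\leq e-1$. Hence
\begin{equation*}
\begin{split}
\sum_{j=0}^{e-1}j\length_C(\mathcal G_j)
&=\sum_{j=1}^{e-1}\length_C(\mathcal F^j)\\
&\leq\frac{e-1}{2}\length_C(\mathcal A)
\leq\frac{\lambda q^n}{2}\length_C(\mathcal O_B).
\end{split}
\end{equation*}
\end{step}

\begin{step}\label{step4.4}
Since $H\cdot C\geq0$ for every $C$, we can insert the inequality of Step
\ref{step4.3} into \eqref{eq4.2}. By Lemma \ref{lem3.2}, we get
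$$
q^n\left(\chi(\mathcal O_B)+\frac12K_X\cdot B\right)
-\frac{q^{n-1}}{2}K_X\cdot B
\geq-\frac{\lambda q^n}{2}H\cdot B-q^{n-1}D\cdot B.
$$
The divisor $D$ does not depend on $q$. We divide by $q^n$ and let
$q\to\infty$. This gives \eqref{eq4.1}.
\end{step}
The proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec5}

We first isolate the part of the argument which takes place on a
one-dimensional scheme. The following lemma is essentially contained in
\cite{cfhr}. We include a proof because our scheme may have embedded
points.

\begin{lem}\label{lem5.1}
Let $Y$ be a projective scheme of dimension at most one, let
$\mathcal M$ be a line bundle on $Y$, and let $Z\subset Y$ be a finite
subscheme. Assume that $H^0(Y,\mathcal M)\to H^0(Z,\mathcal M|_Z)$ is not
surjective. Then there exists a generically Gorenstein Cohen--Macaulay
curve $B\subset Y$ such that $B\cap Z\neq\emptyset$ and
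$$
\mathcal M\cdot B\leq2p_a(B)-2+\length(B\cap Z).
$$
\end{lem}

\begin{proof}
Let $\mathcal I\subset\mathcal O_Y$ be the ideal of $Z$. By assumption,
$H^1(Y,\mathcal I\otimes\mathcal M)\to H^1(Y,\mathcal M)$ is not
injective. In particular, $\dim Y=1$. By duality, there is a homomorphism
$$
\varphi\colon\mathcal I\otimes\mathcal M\to\omega_Y
$$
which does not extend to $\mathcal M$. Let $\mathcal N\neq0$ be its image
and let $B$ be the subscheme defined by the annihilator of $\mathcal N$.
Since $\omega_Y$ has no nonzero subsheaf with finite support, $B$ is a
Cohen--Macaulay curve. We also have $\mathcal N\subset\omega_B$. If
$B\cap Z$ were empty, then $\varphi$ would vanish near $Z$ and would
extend to $\mathcal M$. Thus $B\cap Z\neq\emptyset$.

On $Y\setminus Z$, the sheaf $\mathcal N$ is a quotient of $\mathcal M$
with annihilator $\mathcal I_B$, so $\varphi$ induces
$\mathcal M|_B\simeq\mathcal N$ there. Hence $\varphi$ and the natural
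map $\mathcal I\otimes\mathcal M\to\mathcal M|_B$ have the same kernel on
$Y\setminus Z$. Neither of their targets has a nonzero subsheaf with
finite support, so the kernels coincide on $Y$. Therefore,
$$
\mathcal I_{B\cap Z,B}\otimes\mathcal M\simeq\mathcal N\subset\omega_B,
$$
where $\mathcal I_{B\cap Z,B}$ is the ideal of $B\cap Z$ in $B$.

At every generic point of $B$, the sheaves $\mathcal N$ and $\omega_B$
have the same length. Hence they are equal there. This shows that $B$ is
generically Gorenstein and that $\omega_B/\mathcal N$ has finite support.
By \eqref{eq2.1}, we obtain
$$
\mathcal M\cdot B+\chi(\mathcal O_B)-\length(B\cap Z)
=\chi(\mathcal N)\leq\chi(\omega_B)=-\chi(\mathcal O_B),
$$
which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
\setcounter{step}{0}
We put $\mathcal J=\mathcal J(X,\Delta;\mathfrak b^\lambda)$ and assume
that the restriction map to $Z$ is not surjective.
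\begin{step}
The subscheme defined by $\mathcal J$ is supported on
$W\cup\Nklt(X,\Delta)$, and this union is disjoint by (b). Let $Y$ be the
open and closed part of this subscheme which is supported on $W$. Then
$\dim Y\leq1$ and $Z\subset Y$. By Lemma \ref{lem2.3}, the map
$$
H^0(X,\mathcal O_X(M))\to H^0(Y,\mathcal O_Y(M))
$$
is surjective. Hence $H^0(Y,\mathcal O_Y(M))\to H^0(Z,\mathcal O_Z(M))$
is not surjective. By Lemma \ref{lem5.1}, there is a generically
Gorenstein Cohen--Macaulay curve $B\subset Y$ which meets $Z$ and
satisfies
\begin{equation}\label{eq5.1}
M\cdot B\leq2p_a(B)-2+\length(B\cap Z).
\end{equation}
\end{step}
\begin{step}
By (b), the generic points of $B$ lie outside $\Supp\Delta$. At these
points $\mathcal J$ is the multiplier ideal of $\mathfrak b^\lambda$
alone. Since $B$ has no embedded points, the latter ideal is contained
in $\mathcal I_B$ on the smooth locus of $X$.

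Take a projective resolution of $X$ which is an isomorphism over the
smooth locus, and pull back $H$ and the linear system. This does not
change a neighborhood of $W$ and creates no new base points. By Theorem
\ref{thm1.2} on the resolution, we have
\begin{equation}\label{eq5.2}
2p_a(B)-2\leq(K_X+\lambda H)\cdot B.
\end{equation}
Here $K_X\cdot B$ and $\Delta\cdot B$ make sense because $X$ is smooth
along $B$. By (b), we have $\Delta\cdot B\geq0$. Therefore,
\eqref{eq5.1} and \eqref{eq5.2} give
$$
A\cdot B\leq M\cdot B-(K_X+\lambda H)\cdot B\leq\length(B\cap Z).
$$
\end{step}
Finally, let $C$ be an irreducible component of $B$ which meets $Z$.
Since $A$ is nef, we have $A\cdot C\leq A\cdot B\leq\length Z$. This
proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.3}]
Let $Z$ be a subscheme of length $\ell$ with
$\mathfrak m_x^{k+1}\subset\mathcal I_Z$, and assume that
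$$
m>\frac{n+k}{\sigma(L,x)}+\frac{\ell}{d(L,x)}.
$$
We take $a$ and $b$ as in the definition of $\sigma(L,x)$ such that
$m-(n+k)a/b>\ell/d(L,x)$. Let $\mathfrak b$ be the base ideal of
$H^0(X,\mathfrak m_x^b\otimes\mathcal O_X(aL))$. We put $\Delta=0$,
$H=aL$, $\lambda=(n+k)/b$, and $M=K_X+mL$. By \eqref{eq2.3}, we have
$\mathcal J(X;\mathfrak b^\lambda)\subset\mathcal I_Z$. The divisor
$A=(m-(n+k)a/b)L$ is ample, and $A\cdot C>\ell$ for every curve $C$
through $x$. By Theorem \ref{thm1.1}, the restriction map to $Z$ is
surjective.

For $\mathcal I_Z=\mathfrak m_x^{k+1}$, this is (i). We obtain (ii) by
taking $k=1$ and all the subschemes of length two supported at $x$.

For (iii), we note that $2n\geq n+1$, so (ii) applies at every point. It
remains to separate two distinct points $x_1$ and $x_2$. We take a
rational number $s$ with $0<s<\sigma$ and $m>2n/s+2$. If $a$ is
sufficiently divisible, then the base ideal $\mathfrak b_i$ of
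$H^0(X,\mathfrak m_{x_i}^{as}\otimes\mathcal O_X(aL))$ defines a scheme
of dimension at most one for $i=1,2$. We put
$\mathfrak b=\mathfrak b_1\mathfrak b_2$, $H=2aL$, and $\lambda=n/(as)$.
By \eqref{eq2.3}, the ideal $\mathcal J(X;\mathfrak b^\lambda)$ vanishes
at $x_1$ and $x_2$. Since $A=(m-2n/s)L$ has degree greater than $2$ on
every curve, Theorem \ref{thm1.1} applies to $Z=\{x_1,x_2\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
By Corollary \ref{cor1.3}, it is enough to prove $\sigma(L,x)\geq1$ for
every $x\in X$. Let $h\colon X\to\mathbb P^N$ be the morphism defined by
$|P|$. Since $L$ is ample, $(g,h)\colon X\to S\times\mathbb P^N$ is
finite.

We fix a rational number $s$ with $0<s<1$ and take a sufficiently large
and divisible integer $a$. Then $aL_S$ is free. Since $L_S^2\geq1>s^2$,
the Riemann--Roch theorem gives a nonzero section $u$ of
$\mathcal O_S(aL_S)$ which vanishes to order at least $as$ at $g(x)$.
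Consider the subspace
$$
u\otimes H^0(\mathbb P^N,\mathcal O(a))
+H^0(S,\mathcal O_S(aL_S))\otimes
H^0(\mathbb P^N,\mathfrak m_{h(x)}^a\otimes\mathcal O(a)).
$$
Its elements vanish to order at least $as$ at $(g(x),h(x))$, and its base
locus is $(u=0)\times\{h(x)\}$. Its pull-back to $X$ is contained in
$H^0(X,\mathfrak m_x^{as}\otimes\mathcal O_X(aL))$ and has a base locus of
dimension at most one. Thus $\sigma(L,x)\geq s$. We let $s\to1$.
\end{proof}

\section{Comments on the assumptions}\label{sec6}

\subsection{Sharpness}
Both theorems are sharp on projective space.

\begin{ex}\label{ex6.1}
Let $B\subset\mathbb P^n$ be a line and let $H$ be a hyperplane. We put
$\mathfrak b=\mathcal I_B$ and $\lambda=n-1$. Then
$\mathcal J(\mathbb P^n;\mathfrak b^\lambda)=\mathcal I_B$, and both
sides of the inequality in Theorem \ref{thm1.2} are equal to $-2$.

Let $Z\subset B$ be a subscheme of length $\ell\geq1$ and let
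$M=(\ell-2)H$. The restriction map to $Z$ is not surjective. The divisor
$A\sim\ell H$ is ample and $A\cdot B=\length Z$.
\end{ex}

\subsection{The Gorenstein condition}
This condition is used only in Step \ref{step4.3} of the proof of Theorem
\ref{thm1.2}, but it is necessary. It costs nothing in Theorem
\ref{thm1.1} because Lemma \ref{lem5.1} provides it.

\begin{ex}\label{ex6.2}
Let $\mathfrak b$ be the ideal of a line in $\mathbb P^3$, let $H$ be a
plane, and let $\lambda=3$. Then
$\mathcal J(\mathbb P^3;\mathfrak b^3)=\mathfrak b^2$. This ideal defines
a Cohen--Macaulay curve $B$ of degree $3$ with $\chi(\mathcal O_B)=1$
which is not generically Gorenstein. We have
$$
2p_a(B)-2=-2>-3=(K_{\mathbb P^3}+3H)\cdot B.
$$
\end{ex}

\subsection{The dimension of the base locus}
It is natural to ask whether Theorem \ref{thm1.2} holds when only the
non-klt scheme is assumed to be one-dimensional. The answer is negative,
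even for reduced curves.

\begin{ex}\label{ex6.3}
Let $x,y,z,w$ be homogeneous coordinates on $\mathbb P^3$ and let $B$ be
the union of the three concurrent lines defined by $(xy,yz,zx)$. Then
$\deg B=3$ and $p_a(B)=0$. We put
$$
\mathfrak b=(xyz)^2\cdot(xy,yz,zx),\qquad
\mathcal O_{\mathbb P^3}(H)=\mathcal O_{\mathbb P^3}(8),\qquad
\lambda=\frac25.
$$
The order of $\mathfrak b^\lambda$ is $4/5$ along each of the three
planes and $2$ along each of the three lines. Hence the zero set of
$\mathcal J(\mathbb P^3;\mathfrak b^\lambda)$ is exactly $B$. However,
$$
2p_a(B)-2=-2>-\frac{12}{5}=(K_{\mathbb P^3}+\lambda H)\cdot B.
$$
\end{ex}

Thus base components which are invisible in the non-klt scheme can
destroy the adjunction inequality. An application of this method to
Fujita's very ampleness conjecture in general would need a separate
treatment of such components, which we do not have.

\end{document}
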